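\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kT}{\mathfrak{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\CRT}{\mathcal{T}_{\mathbf e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{Sharp thresholds for the local and scaling limits\\ of descent-biased trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A descent-biased tree is a rooted labelled tree with $n$ vertices, drawn with probability proportional to $q^{\text{number of descents}}$. Thévenin and Wagner proved that it has a local limit when $q$ is fixed. We describe this limit as a multitype branching tree with a spine. Whenever $nq\to\infty$, we show that it approximates the ball of radius $r$ around the root in total variation if and only if $r=o(b_n)$, where $b_n=\sqrt{nq}\,\log(1/q)/(1-q)$. On the scale $b_n$, the tree converges to the Brownian continuum random tree in the Gromov--Prokhorov topology if and only if $nq\to\infty$. This proves a conjecture of Dubach, Thévenin and Wagner. Convergence in the Gromov--Hausdorff--Prokhorov topology, which was open even for fixed $q$, has a different threshold: it holds if and only if $nq/(\log^* n)^2\to\infty$, where $\log^*$ is the iterated logarithm. The cause is a term $\log n\,\log^* n$ in the height, which we estimate in all regimes.
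\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and let $\kT_n$ be the set of rooted non-plane trees with vertex set $[n]$. A \emph{descent} of $T\in\kT_n$ is an edge on which the parent has a larger label than the child, and $d(T)$ counts these edges. Given $q\in(0,1]$, the \emph{descent-biased tree} $\cT_n^{(q)}$ has the law
\begin{equation}\label{eq:model}
\P\big(\cT_n^{(q)}=T\big)=\frac{q^{d(T)}}{Y_{n,q}},\qquad Y_{n,q}=\prod_{k=1}^{n-1}\big(k+(n-k)q\big).
\end{equation}
The product formula is due to E\u{g}ecio\u{g}lu and Remmel \cite{ER86}. One obtains a uniform Cayley tree for $q=1$ and a random recursive tree as $q\to0$. Reversing the labels reduces the case $q>1$ to the case $q<1$.

The model was introduced by Thévenin and Wagner, who proved that for fixed $q$ it has a one-ended local limit at the root \cite[Theorem 4]{TW23}. Dubach, Thévenin and Wagner \cite{DTW26} then showed that, for fixed $q$, the rescaled tree converges to the Brownian continuum random tree (CRT) in the Gromov--Prokhorov (GP) topology. They also found a dendron limit when $nq$ is constant, and the local limit at a uniform vertex in all regimes. They conjectured that the CRT remains the limit when $q\to0$ and $nq\to\infty$. They left open whether convergence holds in the stronger Gromov--Hausdorff--Prokhorov (GHP) topology, even for fixed $q$.

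We allow $q=q_n$ to be an arbitrary sequence in $(0,1]$, and we determine exactly how far the local approximation extends and when each scaling limit holds. All three answers involve the scale
\[
b_n=C_q\sqrt{nq},\qquad\text{where } C_q=\frac{\log(1/q)}{1-q}\text{ and }C_1=1.
\]

\paragraph*{The local limit.}
For $x\in[0,1]$, put $y(x)=q+(1-q)x$. Let $\cG_x$ be the branching tree with types in $[0,1]$ whose root has type $x$, and in which the types of the children of a vertex of type $u$ form a Poisson process with intensity $q^{\one_{u'<u}}\,du'/y(u')$. Let $(\xi_i)_{i\ge0}$ be the Markov chain on $[0,1]$ with
\begin{equation}\label{eq:spine}
\text{initial density }\ \frac{q}{y(x)^2}\qquad\text{and transition density }\ q^{\one_{x'<x}}\frac{y(x)}{y(x')^2}.
\end{equation}
Take an infinite path $u_0,u_1,\dots$ rooted at $u_0$, called the \emph{spine}. Conditionally on the chain, identify each $u_i$ with the root of an independent copy of $\cG_{\xi_i}$. We call the result $\cT_*^{(q)}$. The trees $\cG_x$ turn out to be finite, so $\cT_*^{(q)}$ is one-ended. For $q=1$ it is Kesten's tree \cite{Kes86} with Poisson offspring.

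Let $B_r(T)$ be the ball of radius $r$ around the root of $T$, viewed as an unlabelled rooted tree.

\begin{theorem}[Local limit]\label{thm:local}
There is an absolute constant $K$ such that, for all $n\ge1$, $q\in(0,1]$ and $r\ge0$,
\[
\dtv\Big(B_r\big(\cT_n^{(q)}\big),B_r\big(\cT_*^{(q)}\big)\Big)\le \frac{K}{\sqrt{nq}}\Big(1+\frac r{C_q}\Big).
\]
If $nq_n\to\infty$, then the left side, with $q=q_n$ and $r=r_n$, tends to $0$ if and only if $r_n=o(b_n)$.
\end{theorem}

Fixing $q$ and $r$ gives the theorem of Thévenin and Wagner, with a rate of convergence.

\paragraph*{The scaling limit.}
We view finite trees as rooted metric measure spaces, with the graph distance and the uniform probability measure. Let $\CRT$ be the CRT coded by twice the normalised Brownian excursion \cite{Ald93}. Let $\log^*x$ be the number of times the logarithm must be applied to $x$ to reach a value at most $1$.

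\begin{theorem}[Scaling limit]\label{thm:scaling}
Let $(q_n)$ be a sequence in $(0,1]$.
\begin{itemize}
\item[(i)] If $nq_n\to\infty$, then $b_n^{-1}\cT_n^{(q_n)}\to\CRT$ in distribution for the GP topology. Otherwise, no deterministic rescaling of $\cT_n^{(q_n)}$ converges to $\CRT$ in this topology.
\item[(ii)] If $nq_n/(\log^*n)^2\to\infty$, then the convergence holds for the GHP topology. Otherwise, no deterministic rescaling of $\cT_n^{(q_n)}$ converges to $\CRT$ in this topology.
\end{itemize}
\end{theorem}

This settles both questions of \cite{DTW26}. It also shows that their natural common strengthening, GHP convergence whenever $nq_n\to\infty$, is false.

\paragraph*{The height.}
The gap between the two thresholds is explained by the height $H(\cT_n^{(q)})$.

\begin{theorem}[Height]\label{thm:height}
Let $(q_n)$ be a sequence in $(0,1]$.
\begin{itemize}
\item[(i)] If $nq_n\to\infty$, then
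\[
\frac{H(\cT_n^{(q_n)})-\log n\,\log^*n}{b_n}\ \overset{(d)}{\longrightarrow}\ H(\CRT).
\]
\item[(ii)] If $nq_n$ is bounded, then the following sequence is tight:
\[
\frac{H(\cT_n^{(q_n)})}{\log n}-\max\Big(0,\ \log^*n-\log^*\frac1{nq_n}\Big).
\]
\end{itemize}
\end{theorem}

For example, if $q_n=1/n$, the height is asymptotic to $\log n\,\log^*n$ in probability. By contrast, typical depths are then of order $\log n$ \cite{DTW26}, as is the height of a recursive tree \cite{Pit94}. We do not identify the distribution of the bounded term in (ii).

Here is an informal explanation. For $q_n=1/n$, the tree consists of about $\log n$ increasing subtrees joined by descents. Their relative sizes decay geometrically, and each hangs from a nearly uniform vertex. This is the structure behind the dendron of \cite{DTW26}, whose base is a $p$-tree in the sense of \cite{CP00}. The first $m$ subtrees therefore hang from roughly the first $\log m$, these hang from the first $\log\log m$, and so on. We get chains of $\log^*n$ links, each of length about $\log n$. These chains carry almost no mass, so the GP topology does not see them.

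Several of our tools come from earlier work. The use of Wilson's algorithm \cite{Wil96} for this model was proposed in \cite{DTW26}, where the suggestion is credited to Archer. Growing a spanning tree branch by branch while tracking a capacity is a standard method for uniform spanning trees \cite{PR04,ANS24,AS24}. What makes it work here is an exact formula for the law of a branch, together with a cyclic version of the classical description of the ancestors in a recursive tree by independent Bernoulli variables (see \cite{Dev88}). We also use the bijection of \cite{ER86}, a weight-preserving form of Joyal's \cite{Joy81}. For conditioned Galton--Watson trees, and hence for $q=1$, total variation approximation up to height $o(\sqrt n)$ is known \cite{Ker11}, \cite[Appendix A.5]{BDFY24}. Like \cite{BDFY24} and \cite{TW23}, we compare trees pruned at a vertex of the spine.

\paragraph*{Overview of the paper.}
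Section~\ref{sec:exact} contains the exact identities. We prove Theorem~\ref{thm:scaling}~(i) in Section~\ref{sec:gp}. Sections~\ref{sec:small} and~\ref{sec:logstar} control the vertices with small and with large labels respectively. They are combined in Section~\ref{sec:proofs} to prove Theorems~\ref{thm:scaling}~(ii) and~\ref{thm:height}. Theorem~\ref{thm:local} is proved in Section~\ref{sec:local}.

\section{Exact identities}\label{sec:exact}

From now on we assume $q<1$. This loses nothing: for fixed $n$ and $r$, the laws of $\cT_n^{(q)}$ and $B_r(\cT_*^{(q)})$ are continuous in total variation at $q=1$, the scale $b_n$ is continuous too, and our constants do not depend on $q$. We write $\cT_n$ for $\cT_n^{(q)}$, and ``whp'' for ``with probability tending to $1$''.

\subsection{The scanning chain}

For $j\in[n]$ and $V\subseteq[n]$, set
\[
\theta=nq,\qquad a=\frac{nq}{1-q},\qquad p_j=\frac1{j+a},\qquad p(V)=\sum_{j\in V}p_j,\qquad \kappa(V)=1-\prod_{j\in V}(1-p_j).
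\]
Thus $1-e^{-p(V)}\le\kappa(V)\le p(V)$. The products telescope:
\begin{equation}\label{eq:telescope}
\prod_{i<k\le j}(1-p_k)=\frac{i+a}{j+a},\qquad 1-\kappa([k])=\frac a{k+a},\qquad 1-\kappa([n])=q.
\end{equation}
Let $\lambda=\sum_jp_j$ and $\sigma^2=\sum_jp_j^2$. Since $a\ge\theta$ and $\frac a{a+1}\le p_j(x+a)\le1$ for $x\in[j-1,j]$, comparison with integrals shows that, if $\theta\to\infty$,
\begin{equation}\label{eq:param}
\lambda\sim\log\frac1q,\qquad \sigma\sim\frac{1-q}{\sqrt\theta},\qquad \frac\lambda\sigma\sim b_n\ge\sqrt\theta,\qquad \frac{p_1}\sigma=O(\theta^{-1/2}).
\end{equation}

The \emph{scan} from $v\in[n]$ reads the labels forever in the cyclic order
\[
v-1,\ v-2,\ \dots,\ 1,\ n,\ n-1,\ \dots,\ 1,\ n,\ \dots
\]
Each time $j$ is read, it is \emph{marked} with probability $p_j$, independently of everything else. Let $X_0=v$, and let $X_1,X_2,\dots$ be the successive marked labels. We split the readings into consecutive blocks of $n$, called \emph{turns}, so that each label is read once per turn. Let $N_t$ be the number of marks in the first $t$ turns, and let $M_t$ be the sum of $p_j$ over these marks. Then $\E N_t=t\lambda$ and $\E M_t=t\sigma^2$.

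\begin{lemma}\label{lem:scan}
The sequence $(X_i)$ is a Markov chain with transition probabilities
\[
P(i,j)=\frac{q^{\one_{j\ge i}}}{(1-q)(i-1+a)}.
\]
\end{lemma}

\begin{proof}
After a mark at $i$, the scan starts afresh from $i$. By \eqref{eq:telescope}, the next mark occurs at the next reading of $j$ with probability $1/(i-1+a)$ if $j<i$, and with probability $q/(i-1+a)$ if $j\ge i$. Each additional turn without marks contributes a factor $q$.
\end{proof}

\subsection{The law of a branch}

Let $V\subseteq[n]$ be nonempty and $U=[n]\setminus V$. A map $g:U\to[n]$ is \emph{acyclic} if its iterates lead every element of $U$ into $V$.

\begin{lemma}\label{lem:det}
We have $\displaystyle\sum_{g\text{ acyclic}}\ \prod_{i\in U}P(i,g(i))=\frac{\kappa(V)}{1-q}$.
\end{lemma}

\begin{proof}
By the matrix-tree theorem for rooted forests \cite{Cha82}, the sum is the determinant of $I-P$ restricted to $U\times U$. Multiply row $i$ by $w_i=(1-q)(i-1+a)$. The new matrix has entries $w_i-q$ on the diagonal, $-1$ below it and $-q$ above it. Let $\Phi(x)$ be its determinant after $x$ is added to every entry. Then $\Phi$ is affine, and the matrix is triangular for $x=q$ and for $x=1$. This gives $\Phi(q)=\prod_Uw_i$ and $\Phi(1)=\prod_Uw_i/(1-p_i)$. Therefore
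\[
\frac{\Phi(0)}{\prod_Uw_i}=\frac{\Phi(q)-q\Phi(1)}{(1-q)\prod_Uw_i}=\frac{1-q\prod_U(1-p_i)^{-1}}{1-q},
\]
and we conclude with $q=\prod_{[n]}(1-p_i)$.
\end{proof}

Let $\bt$ be a rooted tree with vertex set $V$. We write $\bt\subseteq\cT_n$ if $\cT_n$ has the same root as $\bt$ and contains its edges, and $\P_\bt,\E_\bt$ for conditioning on this event. The \emph{branch} of $v\notin V$ is its ancestral line up to $V$. We record it as the list $\gamma=(\gamma_0,\dots,\gamma_{\ell-1})$ of its vertices outside $V$, with $\gamma_0=v$, together with its endpoint $w\in V$. Thus $\ell=\dist(v,V)$.

In the scan from $v$, let $\Gamma_{t,w}$ be the list formed by $v$ and the labels marked before the $t$-th reading of $w$. Let $E_{t,w}$ be the event that the entries of this list are distinct and lie outside $V$.

\begin{proposition}\label{prop:branch}
\begin{itemize}
\item[(i)] The root of $\cT_n$ is $j$ with probability $\dfrac{a}{(1-q)(j+a)(j-1+a)}$.
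\item[(ii)] For every nonnegative function $F$,
\[
\E_\bt F(\gamma,w)=\sum_{w\in V}\frac{p_w}{\kappa(V)}\sum_{t\ge1}\E\Big[\one_{E_{t,w}}\,\kappa(V\cup\Gamma_{t,w})\,F(\Gamma_{t,w},w)\Big].
\]
\item[(iii)] For $h>0$ and $0<u\le\min(1,p(V))$, we have $\P_\bt(\dist(v,V)>h)\le4e^{-hu/(4\lambda)}$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:det} with $V=\{j\}$, the trees rooted at $j$ have total weight $\frac{p_j}{1-q}\prod_{i\ne j}w_i$. This is proportional to $p_j/w_j$, and normalising gives (i).

Under $\P_\bt$, the parents of the vertices of $U$ form an acyclic map $g$ with probability proportional to $\prod_UP(i,g(i))$. Apply Lemma~\ref{lem:det} to $V$ and to $V\cup\gamma$. A given branch then has probability
\[
P(\gamma_0,\gamma_1)\cdots P(\gamma_{\ell-1},w)\,\frac{\kappa(V\cup\gamma)}{\kappa(V)}.
\]
By Lemma~\ref{lem:scan}, the product of transition probabilities equals $\sum_tp_w\P(\Gamma_{t,w}=\gamma)$. This proves (ii).

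Wilson's theorem \cite{Wil96} says that, for such a random acyclic map, the branch of $v$ is distributed as the loop-erasure of the chain $X$ started at $v$ and stopped on hitting $V$. So $\dist(v,V)$ is stochastically dominated by the hitting time. Take $t=\lfloor h/(4\lambda)\rfloor$. If the hitting time exceeds $h$, then either $N_t>h$ or no label of $V$ is marked in the first $t$ turns. The first event has probability at most $e^{(e-1)t\lambda-h}\le e^{-h/2}$, and the second at most $e^{-tu}\le e^{1-hu/(4\lambda)}$. Since $u\le\lambda$, (iii) follows.
\end{proof}

\subsection{Coupling with a random mapping}

Let $f:[n]\to[n]$ have independent values, with $f(i)$ distributed according to $P(i,\cdot)$. The next lemma is the bijection of \cite{ER86,Joy81} in probabilistic form.

\begin{lemma}\label{lem:mapping}
One can couple $f$ and $\cT_n$ so that $f(j)$ is the parent of $j$ whenever $j$ is not the minimum of a cycle of $f$. Moreover, $f$ has a cycle disjoint from $[k]$ with probability at most $a/(k+a)$.
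\end{lemma}

\begin{proof}
Let $c_1<\dots<c_m$ be the cycle minima. Make $c_m$ the root, give $c_i$ the parent $f(c_{i+1})$ for $i<m$, and give every other $j$ the parent $f(j)$. Distinguish the vertex $f(c_1)$. The $c_i$ are exactly those vertices on the path from $f(c_1)$ to the root that are smaller than all later ones. Hence this construction is a bijection from mappings to trees $T$ with a distinguished vertex. As $f(c_i)\ge c_i$ and $f(c_{i+1})>c_i$, we have $|\{j:f(j)\ge j\}|=d(T)+1$. So $T$ has the law \eqref{eq:model}.

By Lemma~\ref{lem:det}, every cycle meets $[k]$ with probability $\kappa([k])/(1-q)\ge k/(k+a)$.
\end{proof}

\section{The Gromov--Prokhorov limit}\label{sec:gp}

Let $v_1,v_2,\dots$ be independent uniform vertices, independent of $\cT_n$. Let $\cR_m$ be the subtree spanned by the root and $v_1,\dots,v_m$, and let $V_m$ be its vertex set. Conditioning on $v_1,\dots,v_m$ and on $\cR_m=\bt$ amounts to working under $\P_\bt$. GP convergence is equivalent to the convergence, for each $m$, of the matrix of distances between the root and $v_1,\dots,v_m$ \cite{GPW09}.

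We use Aldous' line-breaking construction \cite{Ald93}. Let $0=s_0<s_1<\cdots$ be such that, given $s_0,\dots,s_m$ with $s_m=s$, the increment $s_{m+1}-s_m$ has density
\[
\psi_s(x)=(s+x)e^{-sx-x^2/2},\qquad x>0.
\]
Start from the root, and at step $m+1$ attach a segment of length $s_{m+1}-s_m$ at a point chosen according to the normalised length measure. After $m$ steps, one has the law of the subtree of $\CRT$ spanned by the root and $m$ independent points sampled from the mass measure. These subtrees, with the empirical measure of the sampled points, converge almost surely to $\CRT$ in the GHP topology.

\subsection{A single branch}

The following quantity measures how far $p/\sigma$ is from the length measure along a branch:
\[
\Delta(\gamma)=\max_{1\le i\le\ell}\Big|\frac{p(\{\gamma_0,\dots,\gamma_{i-1}\})}\sigma-\frac i{b_n}\Big|.
\]

\begin{lemma}\label{lem:onebranch}
Assume $\theta\to\infty$. Let $\bt$, $v\notin V$ and $V'\subseteq V$ depend on $n$, with $p(V)/\sigma\to s\in[0,\infty)$ and $p(V')/p(V)\to\pi$. Then, under $\P_\bt$, we have $\Delta(\gamma)\to0$ in probability, and for every open interval $J\subseteq(0,\infty)$,
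\[
\P_\bt\big(w\in V',\ \ell/b_n\in J\big)\longrightarrow\pi\int_J\psi_s(x)\,dx.
\]
\end{lemma}

\begin{proof}
Fix a compact interval $[x_1,x_2]\subset J$, and consider integers $t$ with $x=\sigma t\in[x_1,x_2]$. All estimates below are uniform in such $t$ and in $w\in V$. By \eqref{eq:param}, we have $t\to\infty$ and $tp_1\to0$.

Before the $t$-th reading of $w$, each label $j$ is read $t_j\in\{t-1,t\}$ times. No label of $V\cup\{v\}$ is marked with probability $e^{-sx}+o(1)$. Any other label $j$ is marked at most once with probability
\[
(1-p_j)^{t_j-1}\big(1+(t_j-1)p_j\big)=\exp\big(-(1+o(1))t^2p_j^2/2\big).
\]
Since $\sum_{j\in V\cup\{v\}}p_j^2\le p_1(p(V)+p_1)=o(\sigma^2)$, independence gives
\[
\P(E_{t,w})=e^{-sx-x^2/2}+o(1).
\]

For $k\le x_2/\sigma$, the variables $\sigma N_k/\lambda$ and $M_k/\sigma$ both have mean $\sigma k$. Their variances are at most $x_2\sigma/\lambda$ and $x_2p_1/\sigma$, which tend to $0$. By Kolmogorov's maximal inequality, whp both variables are within $o(1)$ of $\sigma k$ for all these $k$. Suppose that this happens and that $E_{t,w}$ holds. By monotonicity between consecutive turns, $\Gamma_{t,w}$ has $(x+o(1))b_n$ entries, $\Delta(\Gamma_{t,w})=o(1)$, and $\kappa(V\cup\Gamma_{t,w})=(s+x+o(1))\sigma$.

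Now apply Proposition~\ref{prop:branch}~(ii), keep only these values of $t$, and use $\kappa(V)\le p(V)$. For every $\varepsilon>0$, we get
\[
\P_\bt\big(w\in V',\ \ell/b_n\in J,\ \Delta(\gamma)\le\varepsilon\big)\ge\frac{p(V')}{p(V)}\sum_{t:\,\sigma t\in[x_1,x_2]}\sigma\big(\psi_s(\sigma t)-o(1)\big).
\]
Letting $[x_1,x_2]$ exhaust $J$ shows that the lower limit is at least $\pi\int_J\psi_s$. The same bound applies to $V\setminus V'$ and to the intervals complementary to $J$. These lower bounds add up to $1$, so all of them are limits.
\end{proof}

\subsection{Proof of Theorem \ref{thm:scaling} (i)}

Assume first that $\theta\to\infty$. Since $p_j\ge(1-q)/n$ for all $j$,
\begin{equation}\label{eq:new}
\P(v_{m+1}\in V_m\mid\cR_m)\le\frac{p(V_m)}{1-q}=O\Big(\frac{p(V_m)}{\sigma\sqrt\theta}\Big).
\end{equation}
Describe $\cR_m$ by the lengths of its $m$ successive branches and the positions of their endpoints on earlier branches. We claim that, after dividing distances by $b_n$, these data converge jointly in law to those of the line-breaking construction, and that $\Delta$ tends to $0$ for each branch.

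Suppose that the claim holds for $m$. Then $p(V_m)/\sigma$ converges jointly to $s_m$; for $m=0$ this is because $p_1/\sigma\to0$. For $m\ge1$, the measure $p/p(V_m)$ on $\cR_m$ also converges to the normalised length measure. By \eqref{eq:new}, whp $v_{m+1}\notin V_m$. Lemma~\ref{lem:onebranch}, with $V'$ a segment of an earlier branch (or $V'=V_0$ if $m=0$), now gives the claim for $m+1$. This proves GP convergence.

Conversely, suppose that $\theta$ is bounded along a subsequence, so that $a$ is bounded too. The root is $1$ with probability at least $p_1$. Apply Proposition~\ref{prop:branch}~(ii) with $V=\{1\}$ and $v=v_1>1$, and keep only the term $t=1$. The event $E_{1,1}$ always holds, $\kappa(V\cup\Gamma_{1,1})\ge p_1$, and whp $\Gamma_{1,1}$ has $(1+o(1))\log n$ entries. So the depth of $v_1$ is $(1+o(1))\log n$ with probability at least $p_1^2-o(1)$. No rescaling of this depth can converge to the atomless law of $s_1$. \qed

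\section{Vertices with small labels}\label{sec:small}

In this section $\theta\to\infty$. We show that all vertices up to a certain label are close to $\cR_m$ once $m$ is large. The first step is a lower bound on $p(V_m)$.

\begin{lemma}\label{lem:growth}
For $n$ large enough and every integer $1\le y\le\theta^{1/4}$,
\[
\P\big(p(V_{100y^2})<y\sigma\big)\le e^{-y^2}.
\]
\end{lemma}

\begin{proof}
Put $\delta=1/(20y)$. Suppose that $p(V)<y\sigma$ and $v\notin V$. Then $p(V)\le1$, so $\kappa(V)\ge p(V)/2$. On $E_{t,w}$ we have $p(\Gamma_{t,w})\ge M_{t-1}$. Proposition~\ref{prop:branch}~(ii) therefore gives
\[
\P_\bt\big(p(\gamma)<\delta\sigma\big)\le2(y+\delta)\sigma\sum_{t\ge1}\P(M_{t-1}<\delta\sigma)\le4y\sigma\,\E\tau,
\]
where $\tau$ is the first $t$ with $M_t\ge\delta\sigma$.

The sum of $p_j$ over the marks, minus the sum of $p_j^2$ over the readings, is a martingale. Stop it at the reading where the first sum reaches $\delta\sigma$. This yields $\sigma^2\E(\tau-1)\le\delta\sigma+p_1$. By \eqref{eq:param}, the probability above is at most
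\[
4y\big(\sigma+\delta+p_1/\sigma\big)=\tfrac15+O(\theta^{-1/4}).
\]
Together with \eqref{eq:new}, this shows that, as long as $p(V_m)<y\sigma$, the next step increases $p(V_m)$ by at least $\delta\sigma$ with conditional probability at least $1/2$. The probability in the statement is thus at most $\P(\Bin(100y^2,\frac12)<20y^2)\le e^{-y^2}$.
\end{proof}

\begin{proposition}\label{prop:small}
Let $k_n=\min\big(n,\lfloor\exp(\theta^{1/10})\rfloor\big)$. For every $\varepsilon>0$,
\[
\lim_{m\to\infty}\limsup_{n\to\infty}\P\Big(\max_{v\in[k_n]}\dist(v,V_m)>\varepsilon b_n\Big)=0.
\]
\end{proposition}

\begin{proof}
Let $m_i=100\cdot4^i$ and $h_i=2^{-i/2}\lambda/\sigma$, and let $i_1$ be the largest integer with $2^{i_1}\le\theta^{1/4}$. Put $A_i=\{v_j:m_i<j\le m_{i+1}\}$ for $i<i_1$, and $A_{i_1}=[k_n]$. Use Lemma~\ref{lem:growth} with $y=2^i$ and Proposition~\ref{prop:branch}~(iii) with $u=2^i\sigma$. For $i\le i_1$, the event
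\[
\max_{v\in A_i}\dist(v,V_{m_i})>h_i
\]
has probability at most $e^{-4^i}+4n_i\exp(-2^{i/2}/4)$, where $n_i=m_{i+1}$ for $i<i_1$ and $n_{i_1}=k_n$. For $i=i_1$ this bound tends to $0$, because $2^{i_1/2}\ge\theta^{1/8}/2$. The remaining bounds are terms of a convergent series that does not depend on $n$.

If none of these events occurs for $i_0\le i\le i_1$, then every vertex of $[k_n]$ is within distance $\sum_{i\ge i_0}h_i\le4\cdot2^{-i_0/2}\lambda/\sigma$ of $V_{m_{i_0}}$. Let $n\to\infty$ and then $i_0\to\infty$.
\end{proof}

\section{Vertices with large labels}\label{sec:logstar}

Proposition~\ref{prop:small} covers all vertices if $\theta\ge(\log n)^{10}$. In this section we assume instead that $\theta\le(\log n)^{10}$, without requiring $\theta\to\infty$. Then $a\sim\theta$ and $\lambda=\log n+O(\log\log n)$. We count a vertex among its own ancestors and descendants.

\begin{proposition}\label{prop:logstar}
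Let $k=k(n)\le n$ be integers with $k\to\infty$ and $k\ge\max(a^4,1/a)$. Put $g=\log^*n-\log^*k$. There is an absolute constant $K$ such that, whp:
\begin{itemize}
\item[(i)] every vertex has an ancestor in $[k]$ at distance at most $(g+K)\log n$;
\item[(ii)] every vertex of $[k]$ has a descendant at distance at least $(g-K)\log n$.
\end{itemize}
\end{proposition}

\subsection{Rises and decreasing paths}

We use the coupling of Lemma~\ref{lem:mapping}. A step $i\to j$ of $f$ or of $X$ is a \emph{rise} if $j\ge i$, and is \emph{decreasing} otherwise. Let $D=\{j:f(j)\ge j\}$. Cycle minima belong to $D$, so every decreasing step of $f$ leads from a child to its parent in $\cT_n$. The events $j\in D$ are independent, with
\begin{equation}\label{eq:rise}
\P(j\in D)=\Big(1-\frac{j-1}n\Big)\frac a{j-1+a}.
\end{equation}
In particular, $\E|D\cap(l,l']|\le a\log l'$ for integers $2\le l<l'$. Also, $\sum_ja/(j-1+a)\le(\log n)^{12}$ for large $n$.

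\begin{lemma}\label{lem:runs}
Start the chain $X$ at any vertex $v$.
\begin{itemize}
\item[(i)] It makes a rise before entering $[l]$ with probability at most $a/(l+a)$.
\item[(ii)] Its first $h$ steps are decreasing with probability at most $(1-q)^{-h}\P(N_1\ge h)$.
\end{itemize}
The same bounds hold for the orbit of $v$ under $f$. Whp, no orbit of $f$ makes more than $4\log n$ consecutive decreasing steps.
\end{lemma}

\begin{proof}
If $v>l$ and some label of $[l]$ is marked at its first reading, then the chain reaches $[l]$ by decreasing steps. So (i) follows from \eqref{eq:telescope}.

By the proof of Lemma~\ref{lem:scan}, a given decreasing path with $h$ steps has probability $(1-q)^{-h}$ times the probability that it lists the first $h$ marks and that these occur among the first $v-1$ readings. Summing over paths gives (ii).

Up to its first rise, an orbit of $f$ has the same law as $X$. Finally, for $h=\lceil4\log n\rceil$, we have $(1-q)^{-h}\to1$ and $n\,\P(N_1\ge h)\le ne^{(e-1)\lambda-h}\to0$.
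\end{proof}

Let $\Omega$ be the event that every cycle of $f$ meets $[k]$. It holds whp by Lemma~\ref{lem:mapping}. On $\Omega$, every $j>k$ has parent $f(j)$. The \emph{line} of $j>k$ is its orbit under $f$, stopped on entering $[k]$. On $\Omega$ a line has distinct entries, and $f$ and $X$ follow a given path with distinct entries with the same probability. We obtain a comparison principle:
\begin{quote}
The probability that $\Omega$ holds and that the line of $j$ has a given property is at most the probability that $X$, started at $j$ and stopped on entering $[k]$, has this property.
\end{quote}

We will use the towers $l_0=k$, $l_{i+1}=\lceil\exp(l_i^c)\rceil$, with $c=1/4$ or $c=5$. For large $k$, both satisfy $l_{i+1}\ge2l_i$ and
\begin{equation}\label{eq:tower}
\log^*l_i=\log^*k+i+O(1),
\end{equation}
uniformly in $i$. Indeed, $l_{i+1}^{1/8}\ge\exp(l_i^{1/8})$ and $l_{i+1}^6\le\exp(l_i^6)$, while $\log^*(l^6)\le\log^*(l^{1/8})+1$ for large $l$.

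\subsection{Proof of Proposition \ref{prop:logstar} (i)}

Take $c=1/4$, and call $(l_i,l_{i+1}]$ the $i$-th level. By \eqref{eq:tower}, at most $g+O(1)$ levels meet $[n]$. We exclude two events on $\Omega$, using the comparison principle and the Markov property.

The first is that, for some $i$, the line of some vertex of level $i$ starts with a rise and makes another rise before entering $[l_i]$. By \eqref{eq:rise} and Lemma~\ref{lem:runs}~(i), this has probability at most
\[
\sum_{i\ge0}a\log l_{i+1}\cdot\frac a{l_i}\le2a^2\sum_{i\ge0}l_i^{-3/4}=O(k^{-1/4}).
\]
The second is that some line starts with a rise followed by at least $\lambda+\lambda^{2/3}$ decreasing steps. By Lemma~\ref{lem:runs}~(ii) and Chernoff's bound, this has probability $O\big((\log n)^{12}e^{-\lambda^{1/3}/3}\big)=o(1)$.

Outside these events, the successive rises of a line start from strictly decreasing levels. Each line thus consists of an initial decreasing stretch and at most $g+O(1)$ further pieces, each with at most $1+\lambda+\lambda^{2/3}$ steps. Whp all initial stretches have at most $4\log n$ steps. Since $g\le\log^*n$, the total is at most $(g+O(1))\log n$. \qed

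\subsection{Proof of Proposition \ref{prop:logstar} (ii)}

Take $c=5$ and $n'=\lfloor\exp(\sqrt{\log n})\rfloor$. If $k>n'$, then $g=O(1)$ and there is nothing to prove. Otherwise, let $g'$ be the largest $i$ with $l_i\le n'$. By \eqref{eq:tower}, $g'=g+O(1)$.

Let $I_u$ be the set of vertices whose orbit reaches $u$ by decreasing steps only, including $u$ itself. These vertices are descendants of $u$ in $\cT_n$. Given $f(1),\dots,f(v-1)$, a vertex $v>u$ belongs to $I_u$ with probability at least $|I_u\cap[v-1]|/(v+a)$. Hence $|I_u|-1$ stochastically dominates the number of white draws among $n-u$ draws from a Pólya urn with initial white weight $1$ and black weight $u+a$. This number is $0$ with probability $(u+a)/(n+a)$. Its point probabilities are nonincreasing, since the ratio of those at $i+1$ and $i$ is $(n-u-i)/(n+a-i-1)\le1$. Therefore
\[
\P(|I_u|\le x)\le x(u+a)/n.
\]
Take $x=n/l_i^3$ and sum over $u\le l_i$ and $i<g'$. The total is $O(1/k)$, so whp
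\begin{equation}\label{eq:big}
|I_u|>n/l_i^3\qquad\text{for all $i<g'$ and $u\le l_i$.}
\end{equation}

For $k<j\le n'$, equation \eqref{eq:rise} gives $\P(j\in D)\ge a/(4j)$. As $a\ge1/k$, the mean of $|D\cap(l_i,l_{i+1}]|$ is at least $al_i^5/5\ge l_i^4/5$. By Chebyshev's inequality, whp
\begin{equation}\label{eq:many}
|D\cap(l_i,l_{i+1}]|\ge l_i^4/10\qquad\text{for all $i<g'$.}
\end{equation}

Condition on $D$ and on the values of $f$ outside $D$. These determine the sets $I_u$, and we may assume \eqref{eq:big} and \eqref{eq:many}. The values $f(j)$, $j\in D$, remain independent and uniform on $\{j,\dots,n\}$. For $j\le n'$ and $u\le l_i$, the value $f(j)$ lies in $I_u$ with probability at least $(|I_u|-n')/n\ge1/(2l_i^3)$. Since $\sum_il_ie^{-l_i/20}\to0$, whp
\begin{equation}\label{eq:link}
\text{for all $i<g'$ and $u\le l_i$, some $j\in D\cap(l_i,l_{i+1}]$ has $f(j)\in I_u$.}
\end{equation}
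On $\Omega$, such a vertex $j$ is a descendant of $u$.

It remains to check that $j$ is far from $u$. Start the scan at $j\in(k,n']$. If the first step is a rise, then none of $j-1,\dots,1$ is marked at its first reading, an event of probability $a/(j-1+a)$. On this event, all marks among the next readings $n,\dots,n'+1$ precede the return of the chain to $[n']$. Their number is independent of the event, and is a sum of independent Bernoulli variables with total mean $\lambda-O(\sqrt\lambda)$. By Chernoff's bound and the comparison principle, whp the line of every $j\in D\cap(k,n']$ takes at least $\lambda-\lambda^{2/3}$ steps to return to $[n']$. Indeed, the failure probability on $\Omega$ is at most $(\log n)^{12}e^{-\lambda^{1/3}/3}$.

Since $u\le n'$, we get $\dist(j,u)\ge\lambda-\lambda^{2/3}$ in \eqref{eq:link}. Starting from any $u\in[k]$ and applying \eqref{eq:link} for $i=0,\dots,g'-1$, we find a descendant at distance at least $g'(\lambda-\lambda^{2/3})=(g+O(1))\log n$. \qed

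\section{Proof of Theorems \ref{thm:scaling} (ii) and \ref{thm:height}}\label{sec:proofs}

Let $H_k$ be the largest depth of a vertex of $[k]$. Under the hypotheses of Proposition~\ref{prop:logstar}, whp
\begin{equation}\label{eq:split}
H(\cT_n)=H_k+\big(\log^*n-\log^*k+O(1)\big)\log n.
\end{equation}
This is also trivially true for $k=n$.

\begin{proof}[Proof of Theorem \ref{thm:height} (i)]
Take $k=k_n$ as in Proposition~\ref{prop:small}. By passing to subsequences, we may assume that $\theta\ge(\log n)^{10}$ for all $n$, or that $\theta<(\log n)^{10}$ for all $n$.

In the first case, $k=n$ and $\log n\,\log^*n=o(b_n)$. In the second, Proposition~\ref{prop:logstar} applies, $b_n\sim\sqrt\theta\log n$, and $\log^*k=o(\sqrt\theta)$. In both cases, whp
\[
H(\cT_n)-\log n\,\log^*n=H_k+o(b_n).
\]
For fixed $m$, whp each of $v_1,\dots,v_m$ has an ancestor in $[k]$ at distance $o(b_n)$. This is trivial in the first case, and follows from Lemma~\ref{lem:runs} in the second. Hence, whp,
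\[
H(\cR_m)-o(b_n)\le H_k\le H(\cR_m)+\max_{v\in[k]}\dist(v,V_m).
\]
Let $n\to\infty$ and then $m\to\infty$. Section~\ref{sec:gp} and Proposition~\ref{prop:small} give $H_k/b_n\to H(\CRT)$ in distribution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height} (ii)]
It suffices to show that the quantity in the statement is whp at most $\omega$ in absolute value, for every sequence of integers $\omega=\omega(n)\to\infty$ with $\omega\le\log n$. Take $k=\min(n,\max(\omega,\lceil1/a\rceil))$. Then \eqref{eq:split} holds, and
\[
\log^*k=\min\big(\log^*n,\log^*(1/\theta)\big)+O(\log^*\omega).
\]
So we only need $H_k=o(\omega\log n)$ whp.

The label of the root is tight by Proposition~\ref{prop:branch}~(i). Part (iii) of that proposition, with $V$ the root alone, and a union bound over $[\omega]$ give $H_\omega\le\sqrt\omega\log n$ whp. If $k>\omega$, then $a<1/\omega$ and $\E|D\cap(\omega,k]|\le a\log\lceil1/a\rceil\to0$. So whp every vertex of $[k]$ reaches $[\omega]$ by decreasing steps. Lemma~\ref{lem:runs} then gives $H_k\le H_\omega+4\log n$ whp.
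\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scaling} (ii)]
Assume $\theta/(\log^*n)^2\to\infty$. Along indices with $\theta<(\log n)^{10}$, Proposition~\ref{prop:logstar}~(i) shows that whp every vertex is within distance $O(\log n\,\log^*n)=o(b_n)$ of $[k_n]$. Along the other indices, $k_n=n$. Proposition~\ref{prop:small} thus gives, for every $\varepsilon>0$,
\begin{equation}\label{eq:tight}
\lim_{m\to\infty}\limsup_{n\to\infty}\P\Big(\max_{v\in[n]}\dist(v,V_m)>\varepsilon b_n\Big)=0.
\end{equation}

Equip $\cR_m$ with the empirical measure of $v_1,\dots,v_m$. By Section~\ref{sec:gp}, $b_n^{-1}\cR_m$ converges for the GHP topology to the corresponding subtree of $\CRT$, which tends to $\CRT$ as $m\to\infty$. It remains to compare $b_n^{-1}\cR_m$ with $b_n^{-1}\cT_n$. Their Hausdorff distance is controlled by \eqref{eq:tight}.

For the measures, fix $\varepsilon>0$ and use \eqref{eq:tight} with a large fixed $m_0$. The number of vertices of $\cR_{m_0}$ divided by $b_n$ is tight. So for large $n$, with probability at least $1-\varepsilon$, we can partition $\cT_n$ into a bounded number of sets of diameter at most $4\varepsilon b_n$, using only $\cT_n$ and $v_1,\dots,v_{m_0}$. By Chebyshev's inequality, if $m$ is large enough (independently of $n$), then with probability at least $1-2\varepsilon$ the empirical and uniform measures of these sets differ by at most $\varepsilon$ in total. The Prokhorov distance is then at most $4\varepsilon$. This proves GHP convergence.

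Conversely, suppose that $c_n^{-1}\cT_n\to\CRT$ for the GHP topology, and hence for the GP topology. Part (i) forces $\theta\to\infty$, and considering the depth of $v_1$ shows that $c_n\sim b_n$. So $H(\cT_n)/b_n\to H(\CRT)$. Comparison with Theorem~\ref{thm:height}~(i) gives $\log n\,\log^*n=o(b_n)$. This fails along any subsequence with $\theta=O((\log^*n)^2)$, because there $b_n\sim\sqrt\theta\log n$.
\end{proof}

\section{The local limit}\label{sec:local}

We prove Theorem~\ref{thm:local} by comparing densities. Put $L=\log(1/q)$ and $z_0=e^{-qC_q}=q^{q/(1-q)}$.

The substitution $s=\log(y(x)/q)$ maps $[0,1]$ onto $[0,L]$, with $ds=(1-q)\,dx/y(x)$. It turns the densities \eqref{eq:spine} into $e^{-s}/(1-q)$ and $q^{\one_{s'<s}}e^{s-s'}/(1-q)$. In this coordinate, the types along the spine are therefore the points $S_0<S_1<\cdots$ of a unit rate Poisson process on $(0,\infty)$, reduced modulo $L$. After division by $L$, this is the Markov chain found in \cite[Theorem 3]{TW23} for descent-biased permutations.

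\subsection{Trees with continuous labels}

A \emph{typed tree} is a rooted tree whose vertex set is a finite subset of $[0,1]$. On typed trees with $m$ vertices, we use as reference measure $d\bt$ the product of counting measure on $\kT_m$ and Lebesgue measure on $\{x_1<\dots<x_m\}$. If the type of the root is prescribed, we integrate over the other types only. This measure factorises when a tree is cut into subtrees.

We make $\cT_N$ a typed tree by replacing the label $j$ by the $j$-th smallest of $N$ independent uniform variables. It then has density $q^{d(\bt)}/A_N$, where $A_N=Y_{N,q}/N!$. Let $\varphi_N$ be the density of the type of its root, and put $c_N=z_0^NA_N$.

\begin{lemma}\label{lem:uniform}
Uniformly for $Nq\ge1$ and $x\in[0,1]$,
\[
c_N=\frac{1+O(1/(Nq))}{\sqrt{2\pi q}\,N^{3/2}},\qquad\varphi_N(x)\ge\Big(1-\frac1{Nq}\Big)\frac q{y(x)^2}.
\]
\end{lemma}

\begin{proof}
Let $\alpha=Nq/(1-q)\ge Nq$. By \eqref{eq:model}, $Y_{N,q}=(1-q)^N\Gamma(N+\alpha+1)/(N\Gamma(\alpha+1))$. We have $\alpha/(N+\alpha)=q$ and $q^\alpha=z_0^N$. Stirling's formula gives
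\[
Y_{N,q}=N^{N-1}e^{-N}q^{-1/2}z_0^{-N}\big(1+O(1/\alpha)\big),
\]
and the first estimate follows.

The $j$-th order statistic has density $N\P(B=j-1)$ at $x$, where $B\sim\Bin(N-1,x)$. By Proposition~\ref{prop:branch}~(i) and Jensen's inequality,
\[
\varphi_N(x)=\E\,\frac{N\alpha}{(1-q)(B+\alpha)(B+\alpha+1)}\ge\frac{N\alpha}{(1-q)(Nx+\alpha)(Nx+\alpha+1)}.
\]
Since $Nx+\alpha=Ny(x)/(1-q)\ge Nq$, this implies the second estimate.
\end{proof}

\begin{lemma}\label{lem:gw}
The tree $\cG_x$ is almost surely finite, with density $y(x)z_0^{|\bt|}q^{d(\bt)}$. If $\theta\ge1$, there is $\zeta\in[1-\frac1n,1-\frac1{2n}]$ such that, for all $x$,
\[
1-\E\,\zeta^{|\cG_x|}\le\frac1n+\frac2{\sqrt\theta}\cdot\frac q{y(x)}.
\]
\end{lemma}

\begin{proof}
A vertex of type $u$ has on average $qC_q-\log y(u)$ children. So in the density of a finite tree, each vertex contributes a factor $z_0y(u)$, each non-root vertex a further factor $1/y(u)$, and each descent a factor $q$. This gives the stated formula on finite trees.

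Let $W(z,x)=\int q^{d(\bt)}z^{|\bt|-1}d\bt$, the integral being over trees with root type $x$. For $z\le z_0$ it is at most $1/(qz_0)$, since $y(x)z_0W(z_0,x)=\P(|\cG_x|<\infty)$. Decomposing at the root gives
\[
W(z,x)=\exp\Big(z\int_0^1q^{\one_{x'<x}}W(z,x')\,dx'\Big).
\]
Hence $\partial_x(1/W)=(1-q)z$. With $A=A(z)=z\int_0^1W(z,x)\,dx$, we also have $W(z,0)=e^A$ and $W(z,1)=e^{qA}$. It follows that
\[
\frac1{W(z,x)}=(1-x)e^{-A}+xe^{-qA},\qquad z=\frac{e^{-qA}-e^{-A}}{1-q}.
\]
The second equation was derived differently in \cite{TW23}. Its right side increases from $0$ to $z_0$ as $A$ goes from $0$ to $C_q$. By continuity, $A(z)$ is the inverse of this function on $[0,z_0]$.

Write $A=C_q-\delta$ and $z=\zeta z_0$. Then
\[
\zeta=\frac{e^{q\delta}-qe^\delta}{1-q},\qquad\E\big[\zeta^{|\cG_x|};\,|\cG_x|<\infty\big]=y(x)zW(z,x)=\frac{\zeta\,y(x)}{q(1-x)e^\delta+xe^{q\delta}}.
\]
Taking $\delta=0$ shows that $\cG_x$ is finite. Now take $\delta=\theta^{-1/2}\le1\le C_q$, so that $q\delta^2=1/n$. We have
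\[
1-\zeta=\sum_{j\ge2}(q+\dots+q^{j-1})\frac{\delta^j}{j!}\in\Big[\frac{q\delta^2}2,\,q\delta^2\Big].
\]
Finally, by convexity, the denominator $q(1-x)e^\delta+xe^{q\delta}$ exceeds $y(x)$ by at most $q(e^\delta-1)\le2q\delta$. This gives the bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

\paragraph*{The upper bound.}
We may assume that $\theta$ exceeds a large constant and that $r\ge1$ is an integer. The \emph{hull} of $\cT_*^{(q)}$ is the typed tree obtained by deleting the strict descendants of $u_r$ and distinguishing $u_r$. The hull of $\cT_n$ is defined in the same way from the unique vertex at depth $r$ with more than $n/2$ descendants, if there is one. Otherwise it is a cemetery symbol. In both trees, a hull determines the ball of radius $r$.

Let $\bt$ be a typed tree with $m+1$ vertices, where $m<n/2$, and with a distinguished leaf of type $x$ at depth $r$. Put $N=n-m$. Multiply the density \eqref{eq:spine} of the spine by the densities of the $r$ grafted trees from Lemma~\ref{lem:gw}. The factors $y(\xi_i)$ with $i<r$ cancel, so the hull of $\cT_*^{(q)}$ has density
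\[
q^{d(\bt)}z_0^m\,\frac q{y(x)^2}
\]
at $\bt$. For $\cT_n$, we integrate over the subtree of size $N$ rooted at the distinguished leaf, and obtain the density $q^{d(\bt)}A_N\varphi_N(x)/A_n$. By Lemma~\ref{lem:uniform}, the ratio of the second density to the first is
\[
\frac{c_N}{c_n}\cdot\frac{\varphi_N(x)y(x)^2}q\ge1-O(1/\theta).
\]
The total variation distance between the hulls is therefore at most $O(1/\theta)+\P(Z\ge n/2)$, where $Z=\sum_{i<r}|\cG_{\xi_i}|$.

With $\zeta$ as in Lemma~\ref{lem:gw}, we have $1-\zeta^{n/2}\ge1/5$. Hence
\[
\P(Z\ge n/2)\le5\big(1-\E\,\zeta^Z\big)\le\frac{5r}n+\frac{10}{\sqrt\theta}\sum_{i<r}\E\,\frac q{y(\xi_i)}.
\]
Here $q/y(\xi_i)=e^{-(S_i\bmod L)}$. By optional stopping for the Poisson process, the last sum equals
\[
\E\int_0^{S_{r-1}}e^{-(s\bmod L)}\,ds\le\Big(\frac rL+1\Big)(1-q)\le\frac r{C_q}+1.
\]
Since $C_q\sqrt q\le1$, we also have $r/n\le r/(C_q\sqrt\theta)$. This proves the inequality. In particular, the distance tends to $0$ if $\theta\to\infty$ and $r=o(b_n)$.

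\paragraph*{Optimality.}
Suppose that $\theta\to\infty$ and that $r\ge\varepsilon b_n$ along a subsequence. We show that $B_r(\cT_*^{(q)})$ has more than $n$ vertices with probability bounded away from $0$. This is impossible for $B_r(\cT_n)$, so it completes the proof.

Call a tree \emph{good} if its size lies in $(2n,3n]$ and more than half of its vertices have depth at most $\varepsilon b_n/2$. Apply Theorem~\ref{thm:scaling}~(i) along arbitrary sequences of sizes $N\in(2n,3n]$, noting that $b_N\le\sqrt3\,b_n$. We get
\[
\liminf_{n\to\infty}\ \min_{2n<N\le3n}\P\big(\cT_N^{(q_n)}\text{ is good}\big)\ge\P\big(H(\CRT)<\varepsilon/4\big)>0.
\]
The points $S_i$ whose grafted tree is good form a Poisson process. By Lemmas~\ref{lem:gw} and~\ref{lem:uniform}, their mean number in one period of length $L$ is
\[
\int_0^1\P(\cG_x\text{ is good})\,\frac{(1-q)\,dx}{y(x)}=(1-q)\sum_{2n<N\le3n}c_N\,\P\big(\cT_N^{(q)}\text{ is good}\big)\ge\frac{\eta(1-q)}{\sqrt\theta},
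\]
for some $\eta=\eta(\varepsilon)>0$ and all large $n$. The interval $[0,\varepsilon b_n/4]$ contains $(1+o(1))\varepsilon\sqrt\theta/(4(1-q))$ full periods. It therefore contains such a point with probability at least $1-e^{-\varepsilon\eta/4}-o(1)$. Whp it contains at most $\varepsilon b_n/2$ of the points $S_i$ in all. When both events occur, a good tree is grafted at depth at most $\varepsilon b_n/2$, and more than $n$ of its vertices lie in $B_r(\cT_*^{(q)})$. \qed

\end{document}
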